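\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\OO{\mathscr O}
\newcommand\CC{\mathscr C}
\newcommand\SG{\mathfrak S}
\newcommand\MR{\mathsf{MR}}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\Irr{Irr}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\SL{SL}
\newcommand\reg{\mathrm{reg}}
\renewcommand\theenumi{(\roman{enumi})}
\renewcommand\labelenumi{\theenumi}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{A Solomon descent theory for the wreath products\\ of an arbitrary finite group}
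\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite abelian group $G$ with dual $\Gamma$, Baumann and Hohlweg obtained the character ring of $G\wr\SG_n$ as the quotient of a subring of $\Z[\Gamma\wr\SG_n]$ by its radical, compatibly with the trace forms and the bialgebra structures. We remove the hypothesis on $G$. The main step is to show that the character ring of any finite group is a trace-preserving quotient of a subring of the integral group ring of a symmetric group, which then replaces the dual group. The choice $\Gamma=G$ is not always possible; it is possible for all $n$ exactly when it is possible for $n=1$.
\end{abstract}

\section*{Introduction}
Solomon \cite{So} attached to each finite Coxeter group a subring of its integral group ring and a homomorphism from this subring to the character ring. For the symmetric group $\SG_n$ the homomorphism is onto, so the whole character ring lifts, up to a radical, to the group ring. Bonnaf\'e and Hohlweg \cite{BoH1} obtained the same conclusion in type B, using the larger algebra of Mantaci and Reutenauer \cite{MR}.

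Baumann and Hohlweg \cite[Theorem~16]{BH} then treated the wreath products $G\wr\SG_n$ with $G$ finite abelian. Let $\Gamma$ be the dual of $G$. Their theorem provides a surjective morphism of graded bialgebras from a subbialgebra of $\bigoplus_n\Z[\Gamma\wr\SG_n]$ onto the sum of the character rings $R(G\wr\SG_n)$. In each degree it is a ring homomorphism whose kernel is the Jacobson radical. It also matches the two trace forms, namely the coefficient $\tau$ of the identity element and the multiplicity $\varphi$ of the trivial character.

Descent algebras of wreath products have since been studied for more general colour groups and semigroups, by Novelli and Thibon \cite{NT}, Hsiao \cite{Hs}, Margolis and Steinberg \cite{MS}, and Bastidas, Brauner and Saliola \cite{BBS}. Some obstacles met in other Coxeter types are described in \cite{BoH2}. To our knowledge, the theorem above has not been extended beyond abelian $G$. Its starting point is the identification $R(G)=\Z\Gamma$, for which no substitute was available.

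We call a finite group $\Gamma$ a \emph{Solomon dual} of a finite group $G$ if there are a subring $S\subseteq\Z\Gamma$ and a surjective ring homomorphism $\vartheta:S\to R(G)$ such that $\tau=\varphi\circ\vartheta$ on $S$. Our main result (Theorems~\ref{th:wreath} and~\ref{th:exist}) is the following: \emph{every finite group $G$ has a Solomon dual, for instance any large enough symmetric group, and all the properties listed above hold for a suitable subbialgebra of $\bigoplus_n\Z[\Gamma\wr\SG_n]$ if and only if $\Gamma$ is a Solomon dual of $G$.}

In Section~\ref{se:wreath}, we pass from a Solomon dual to the wreath products. We use the splitting formula and group-like series, as in \cite{GKLLRT,NT,BH}. The construction involves $G$ only through $R(G)$, in line with Ryba's work \cite{Ry} on Grothendieck rings of wreath products.

The next three sections prove that duals exist. In Section~\ref{se:char}, we use the power maps of $G$ to prescribe the eigenvalues that a lift of $R(G)$ should have in each irreducible representation of a symmetric group. In Section~\ref{se:local}, we realize these eigenvalues over the $p$-adic integers, up to projective characters. Here the passage from one matrix to several rests on Amitsur's formula \cite{Am}, in the Lyndon word form of Reutenauer and Sch\"utzenberger \cite{RS}, and on Higman's linearization \cite{Hi}. The case of one matrix borrows from the integral logarithm of Oliver and Taylor (see \cite{Ol}) and from Pulita's convergence argument for quotients of Artin-Hasse exponentials \cite{Pu}. In Section~\ref{se:global}, we enlarge the group so that virtual modules become genuine ones, by a character ratio estimate of the kind proved by Gluck and Magaard \cite{Gl,GM}, and we glue the local solutions.

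Section~\ref{se:self} examines the choice $\Gamma=G$. It is possible for many non-abelian groups, including the automorphism groups of all finite trees. It is impossible in general: for $G=\SL_3(\mathbb F_4)$, no group $G\wr\SG_n$ with $n\geq1$ is its own Solomon dual. We do not classify the groups that are their own duals, and our proof gives no useful bound on the size of a dual.

Subrings and ring homomorphisms are unital. Groups act on modules on the right. References to \cite{BH} follow the numbering of the arXiv version.

\section{The Solomon homomorphism}
\label{se:wreath}
In this section, $G$ is a finite group and $\Gamma$ is a Solomon dual of $G$, with its map $\vartheta:S\to R(G)$.

\subsection{Notations}
We collect facts from Sections~1, 3 and 4.2 of \cite{BH}, where no commutativity is assumed.

The sum $\bigoplus_n\Z[\Gamma\wr\SG_n]$ is a graded bialgebra with product $*$ and coproduct $\Delta$. The degreewise group ring product, written with a dot, is called internal. Let $y_{n,\gamma}$ be the element $(\gamma,\ldots,\gamma)$ of $\Gamma^n$. The Mantaci-Reutenauer bialgebra $\MR(\Z\Gamma)=\bigoplus_n\MR_n$ is freely generated under $*$ by the $y_{n,\gamma}$ with $n\geq1$, and $\Delta(y_{n,\gamma})=\sum_iy_{i,\gamma}\otimes y_{n-i,\gamma}$. By Theorem~10 and Corollary~12 of \cite{BH}, it is stable under the internal product and satisfies
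\begin{gather}
y\cdot(z*z')=\sum_{(y)}(y_{(1)}\cdot z)*(y_{(2)}\cdot z'),\label{eq:split}\\
(y_{n_1,\gamma_1}*\cdots*y_{n_k,\gamma_k})\cdot y_{n_1+\cdots+n_k,\gamma}
=y_{n_1,\gamma_1\gamma}*\cdots*y_{n_k,\gamma_k\gamma}.\label{eq:right}
\end{gather}

Induction and restriction make $\Rep(G)=\bigoplus_nR(G\wr\SG_n)$ a graded bialgebra. Formula~\eqref{eq:split} holds in it, the internal product being the product of characters. If a module $M$ affords the character $\zeta$ of $G$, we write $\eta_n(\zeta)$ for the character of $G\wr\SG_n$ on $M^{\otimes n}$. Under $*$, the ring $\Rep(G)$ is a polynomial ring in the $\eta_n(\zeta)$ with $n\geq1$ and $\zeta\in\Irr(G)$. The series $\sum_n\eta_n(\zeta)u^n$ is group-like, and it turns sums of characters $\zeta$ into $*$-products \cite[Proposition~15]{BH}.

We extend $\tau$ and $\varphi$ additively to all degrees. Both are then multiplicative for $*$: for $\tau$ only the identity shuffle contributes, and for $\varphi$ this is Frobenius reciprocity.

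\subsection{Group-like series}
Let $\mathbf t=(t_1,t_2,\ldots)$ be commuting variables, regarded as scalars. The letter $m$ denotes a monomial in $\mathbf t$, possibly $1$. The series
$$\mathbf y_\gamma(m)=\sum_{n\geq0}y_{n,\gamma}\,m^n\in\prod_{n\geq0}\MR_n[\mathbf t]$$
generate under $*$ a group $\mathscr Y$ of group-like elements. We write $Y_n$ for the component of $Y$ in $\MR_n[\mathbf t]$. The map $Y\mapsto Y_1$ is a homomorphism from $\mathscr Y$ onto the additive group $\Z\Gamma[\mathbf t]$. Let $\mathscr Y_S$ be the preimage of $S[\mathbf t]$.

Let $\mathbf h$ be the homomorphism from the additive group $R(G)[\mathbf t]$ to the group-like elements of $\prod_nR(G\wr\SG_n)[\mathbf t]$ such that $\mathbf h(\zeta m)=\sum_n\eta_n(\zeta)m^n$ for each character $\zeta$. For $Y\in\mathscr Y_S$, we set $\overline Y=\mathbf h(\vartheta(Y_1))$.

\begin{lemma}
\label{le:series}
If $Y,Z\in\mathscr Y_S$, then $Y\cdot Z\in\mathscr Y_S$, and
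$$\overline{Y*Z}=\overline Y*\overline Z,\qquad
\overline{Y\cdot Z}=\overline Y\cdot\overline Z,\qquad
\tau(Y_n)=\varphi(\overline Y_n).$$
\end{lemma}
\begin{proof}
Since $Y$ is group-like, \eqref{eq:split} shows that $Z\mapsto Y\cdot Z$ is multiplicative for $*$. By \eqref{eq:right}, the map $Y\mapsto Y\cdot\mathbf y_\gamma(m)$ is multiplicative for $*$ and sends $\mathbf y_{\gamma'}(m')$ to $\mathbf y_{\gamma'\gamma}(m'm)$. Hence $\mathscr Y\cdot\mathscr Y\subseteq\mathscr Y$. As $(Y\cdot Z)_1=Y_1Z_1$, the set $\mathscr Y_S$ is stable too.

The first formula is clear. The second follows from $\mathbf h(b)\cdot\mathbf h(b')=\mathbf h(bb')$. By \eqref{eq:split} and commutativity, both sides of this identity turn sums in $b$ or in $b'$ into $*$-products, so it reduces to $\eta_n(\zeta)\eta_n(\zeta')=\eta_n(\zeta\zeta')$. Finally, for $Y\in\mathscr Y$ with $Y_1=\sum a_mm$ and for $b=\sum b_mm$, we have
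$$\sum_n\tau(Y_n)u^n=\prod_m(1-mu)^{-\tau(a_m)},\qquad
\sum_n\varphi(\mathbf h(b)_n)u^n=\prod_m(1-mu)^{-\varphi(b_m)}.$$
By multiplicativity, it suffices to check this for $Y=\mathbf y_\gamma(m)$ and for $b=\zeta m$ with $\zeta$ irreducible, where it is immediate. The third formula now follows from $\tau=\varphi\circ\vartheta$.
\end{proof}

\subsection{The descent bialgebra of a Solomon dual}
Let $\Sigma_n\subseteq\MR_n$ be the $\Z$-span of the coefficients of the polynomials $Y_n$, for $Y\in\mathscr Y_S$, and let $\Sigma=\bigoplus_n\Sigma_n$.

\begin{theorem}
\label{th:wreath}
The module $\Sigma$ is a graded subbialgebra of $\MR(\Z\Gamma)$, and each $\Sigma_n$ is a subring of $\Z[\Gamma\wr\SG_n]$. There is a unique linear map $\theta:\Sigma\to\Rep(G)$ that, applied coefficientwise, sends each $Y\in\mathscr Y_S$ to $\overline Y$. It has the following properties.
\begin{enumerate}
\item It is a surjective morphism of graded bialgebras. Its kernel is the ideal generated by the coefficients of the $Y_n$, where $n\geq1$, $Y\in\mathscr Y_S$ and $\vartheta(Y_1)=0$.
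\item For each $n$, it restricts to a surjective ring homomorphism $\Sigma_n\to R(G\wr\SG_n)$ whose kernel is the Jacobson radical of $\Sigma_n$.
\item One has $\tau=\varphi\circ\theta$, and $\ker\theta$ is the kernel of the pairing $(x,z)\mapsto\tau(x\cdot z)$ on $\Sigma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $x$ be a coefficient of $Y_i$ and $z$ a coefficient of $Z_j$. We may rename the variables so that $Y$ and $Z$ have none in common, and then replace $Y$ by $Y\cdot\mathbf y_1(t)=\sum_nY_nt^n$ with a new variable $t$. Now $x*z$ is a coefficient of $Y*Z$, and if $i=j$, then $x\cdot z$ is a coefficient of $Y\cdot Z$. So $\Sigma$ is stable under both products. It contains the units $y_{n,1}$, and $\Delta(\Sigma)\subseteq\Sigma\otimes\Sigma$ because each $Y$ is group-like.

Let $\bar x$ and $\bar z$ be the corresponding coefficients of $\overline Y$ and $\overline Z$. Lemma~\ref{le:series} gives $\tau(x\cdot z)=\varphi(\bar x\cdot\bar z)$. The elements $\bar z$ span $\Rep(G)$, as one sees by taking $\vartheta(Z_1)=\zeta_1t_1+\cdots+\zeta_kt_k$ with $\zeta_i\in\Irr(G)$. The pairing defined by $\varphi$ is non-degenerate. Therefore every linear relation among the $x$ holds among the $\bar x$, and $\theta$ is well defined. By the preceding paragraph and Lemma~\ref{le:series}, it is surjective, respects both products and the coproduct, and satisfies~(iii).

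We deduce (ii) as in \cite{BH}. If $x\in\Sigma_n\cap\ker\theta$, then $\tau(x^k)=0$ for all $k\geq1$. Since $\tau$ is proportional to the trace of the regular representation, $x$ is nilpotent. So the kernel lies in the radical. The reverse inclusion holds because character rings have zero radical \cite[Proposition~14]{BH}.

Let $\mathfrak k\subseteq\ker\theta$ be the ideal described in (i). For each $\zeta\in\Irr(G)$, choose $Z^\zeta\in\mathscr Y_S$, free of the variables $\mathbf t$, with $\vartheta(Z^\zeta_1)=\zeta$. Put $Z^\zeta(m)=\sum_nZ^\zeta_nm^n$. Modulo $\mathfrak k$, a series $Y\in\mathscr Y_S$ depends only on $\vartheta(Y_1)$. Thus modulo $\mathfrak k$ it is a product of series $Z^\zeta(m)^{\pm1}$, and $Z^\zeta(t_1)$ commutes with $Z^{\zeta'}(t_2)$. So $\Sigma/\mathfrak k$ is generated by the commuting elements $Z^\zeta_n$. Their images $\eta_n(\zeta)$ are algebraically independent, whence $\mathfrak k=\ker\theta$.
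\end{proof}

If $G$ is abelian, $\Gamma$ is its dual group and $\vartheta$ is the identity of $\Z\Gamma=R(G)$, then $\Sigma=\MR(\Z\Gamma)$, and the series in (i) form the commutator subgroup of $\mathscr Y$. We recover Theorem~16 of \cite{BH}. In general the hypothesis on $\Gamma$ cannot be weakened, since (ii) and (iii) in degree one say that $\Gamma$ is a Solomon dual of $G$.

\section{Virtual characters attached to the power maps}
\label{se:char}
Until the end of Section~\ref{se:global}, $G$ is a group of order $r>1$. We write $R=R(G)$, and $\CC$ for the set of conjugacy classes of $G$, with its usual Galois action.

Suppose for a moment that $\Gamma$ is a Solomon dual of $G$. The trace argument above shows that $\mathbb C\otimes\vartheta$ has nilpotent kernel. The characteristic functions of the classes therefore lift to orthogonal idempotents $e_c\in\mathbb C\Gamma$, and
\begin{equation}
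\mathbb C\Gamma=\bigoplus_{c\in\CC}e_c\mathbb C\Gamma,\qquad
\dim e_c\mathbb C\Gamma=|\Gamma|\,\tau(e_c)=|\Gamma|\,|c|/r.
\label{eq:dec}
\end{equation}
The aim of this section is to write down a virtual decomposition of this kind.

We call a class function \emph{$p$-vanishing} if it is zero on the elements of order divisible by the prime $p$. We use the following facts from \cite[\S\S16, 18]{Se}. A $p$-vanishing virtual character $\beta$ is an integral combination of characters of projective indecomposable modules, the coefficients being its inner products with the irreducible Brauer characters. A projective module is determined by its character. For symmetric groups, $\Q$ and $\mathbb F_p$ are splitting fields, so projective modules are defined over $\Z_p$.

For $n\geq1$ and $c\in\CC$, let
$$\mu_n(c)=\tfrac1r\,\bigl|\{g\in G\mid g^n\in c\}\bigr|.$$
Since $g\mapsto g^k$ is a bijection for $k$ prime to $r$, this number depends only on $\gcd(n,r)$ and on the Galois orbit of $c$. Note that $\mu_r$ is the characteristic function of the class $1$. By M\"obius inversion, there are functions $\nu_d:\CC\to\frac1r\Z$, indexed by the divisors of $r$, such that
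$$\mu_n=\sum_{d\mid\gcd(n,r)}\nu_d.$$
We view a function $\nu$ on $\CC$ as the linear form $x\mapsto\sum_c\nu(c)x(c)$ on $R$. Then $\mu_n=\varphi\circ\psi^n$, where $\psi^n:R\to R$ is the Adams operation. Hence all the $\mu_n$ and $\nu_d$ map $R$ to $\Z$.

Let $W=\SG_N$ with $N=2r^2$, and let $\delta\in W$ be a product of two disjoint $r^2$-cycles. It is even, and two powers of $\delta$ of the same order are conjugate in $W$. For $d\mid r$, let $\gamma_d=\delta^{r^2/d}$, an element of order $d$. We define class functions $\alpha_c$ on $W$ by
$$\langle\alpha_c,\chi\rangle=\sum_{d\mid r}\nu_d(c)\,\chi(\gamma_d)\qquad(\chi\in\Irr(W)).$$
When a prime $p\mid r$ is fixed, we write $r_p$ for the $p$-part of $r$ and $d'$ for the part of $d$ prime to $p$. We then split $\alpha_c=\alpha'_c+\alpha''_c$, where
$$\langle\alpha'_c,\chi\rangle=\sum_d\nu_d(c)\bigl(\chi(\gamma_d)-\chi(\gamma_{d'})\bigr),\qquad
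\langle\alpha''_c,\chi\rangle=\sum_d\nu_d(c)\,\chi(\gamma_{d'}).$$
All these functions depend only on the Galois orbit of $c$.

\begin{lemma}
\label{le:alpha}
\begin{enumerate}
\item For $p\mid r$, the multiplicities of $\alpha'_c$ and $\alpha''_c$ lie in $\Z_{(p)}$, and $\alpha''_c$ is $p$-vanishing.
\item Each $\alpha_c$ is a virtual character, and it is $p$-vanishing for all $p\nmid r$.
\item One has $\sum_c\alpha_c=\reg_W$ and $\alpha_c(1)=|W|\,|c|/r$. Both linear characters of $W$ have multiplicity $\mu_r(c)$ in $\alpha_c$ and $0$ in $\alpha'_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The class function with multiplicities $\chi(\gamma)$ is supported on the class of $\gamma$. This gives the vanishing statements and $\alpha_c(1)=|W|\nu_1(c)$. The rest of (iii) holds because $\sum_c\nu_d(c)$ is $1$ for $d=1$ and $0$ otherwise, and because each $\gamma_d$ is even.

An integral matrix $B$ satisfies the classical congruences $\tr B^{p^j}\equiv\tr B^{p^{j-1}}\pmod{p^j}$. As $\gamma_d$ is an $r_p$-th power in $W$, it follows that $\chi(\gamma_d)\equiv\chi(\gamma_d^{p^j})\pmod{r_p}$ for all $j$. Taking $j$ large gives $\chi(\gamma_d)\equiv\chi(\gamma_{d'})\pmod{r_p}$, which settles the case of $\alpha'_c$.

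By M\"obius inversion, the sum of the $\nu_d(c)$ with a given $d'$ is an integral combination of numbers $\mu_{nr_p}(c)$. Whether $g^{nr_p}\in c$ depends only on the class of the $p'$-part $s$ of $g$. The number of elements whose $p'$-part is conjugate to $s$ is $[G:C_G(s)]$ times the number of $p$-elements of $C_G(s)$. It is divisible by $r_p$, by Frobenius' theorem. So $\mu_{nr_p}(c)\in\Z_{(p)}$, which proves (i). Finally the multiplicities of $\alpha_c$ lie in $\frac1r\Z$ and in $\Z_{(p)}$ for each $p\mid r$, so they are integers.
\end{proof}

\section{The local construction}
\label{se:local}
For each prime $p$ we fix an embedding of $\overline\Q$ in $\overline\Q_p$. Let $F$ be the free ring on symbols indexed by $\Irr(G)$, and let $J$ be the kernel of $F\to R$. Given a finite group $H$, a \emph{model} over $\Z_pH$ is a finitely generated projective $\Z_pH$-module $X$ with a ring homomorphism $F\to\End_H(X)$ that kills a power of $J$. On each composition factor of $\overline\Q_p\otimes X$, the ring $F$ acts by evaluation at a class $c$. We denote by $X_c$ the character of $H$ on the sum of the factors that belong to $c$. We use the same notation for modules over $R\otimes\Q H$ or $R\otimes\Q_pH$.

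In this section we fix $p\mid r$ and prove the following result.

\begin{proposition}
\label{pr:model}
There is a model $X$ over $\Z_pW$ such that, for every $c\in\CC$, the function $X_c-\alpha_c$ is $p$-vanishing and $\langle X_c,1\rangle=0$.
\end{proposition}

Below, $K$ is a finite unramified extension of $\Q_p$, with ring of integers $\OO$ and Frobenius automorphism $\sigma$.

\subsection{From one matrix to several}
Let $\Lambda$ be an $\OO$-order in a finite product $\prod_\chi\Mat_{d_\chi}(K)$. A square matrix over $\Lambda[t]$ has a determinant $\det_\chi$ and a trace $\tr_\chi$ in each factor. Let $\mathscr U$ be the group of families $(f_\chi)$ with $f_\chi\in1+pt\OO[[t]]$, with the topology of uniform $p$-adic convergence of the coefficients. It is complete and $f^{p^n}\to1$ uniformly in $f\in\mathscr U$, so $\mathscr U$ is a $\Z_p$-module.

Consider the elements of $\mathscr U$ of the form $(\det_\chi u)$, where $u$ is a square matrix over $\Lambda[t]$ with $u(0)=1$. Let $\mathscr D$ be their closure. It is a closed submonoid of $\mathscr U$, and hence a $\Z_p$-submodule, because $\mathbb N$ is dense in $\Z_p$.

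For a word $w=i_1\cdots i_n$, we write $x_w=x_{i_1}\cdots x_{i_n}$, and likewise for other letters.

\begin{lemma}
\label{le:patch}
Let $A=\OO\oplus A^+$ be a commutative local $\OO$-algebra, where $A^+$ is an ideal with $\OO$-basis $x_1,\ldots,x_s$. Let $L_\chi$ be $A$-modules, free of finite rank over $\OO$, such that $\bigl(\det(1-tx\mid L_\chi)\bigr)_\chi\in\mathscr D$ for all $x\in A^+$. Then there are $k$ and $Y_1,\ldots,Y_s\in\Mat_k(\Lambda)$ such that $\tr_\chi Y_w=\tr(x_w\mid L_\chi)$ for all $\chi$ and all non-empty words $w$.
\end{lemma}
\begin{proof}
After a conjugation, $p^b\mathscr M\subseteq\Lambda\subseteq\mathscr M=\prod_\chi\Mat_{d_\chi}(\OO)$ for some $b\geq1$. A bar denotes reduction modulo $p^b\mathscr M$. Padding with zeros the matrices of $x_i$ on the $L_\chi$, we obtain square matrices $B_i$ over $\mathscr M$. Let $t_1,\ldots,t_s$ be non-commuting variables that commute with $\mathscr M$, and put $v=1-\sum_iB_it_i$. We freely enlarge polynomial matrices by identity blocks.

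Every word is uniquely a non-increasing product of Lyndon words. Hence
$$v^{-1}=\sum_wB_wt_w=\prod_{w\text{ Lyndon}}(1-B_wt_w)^{-1},$$
the factors being in decreasing order. As $A$ is local, $\bar B_w=0$ for all long enough $w$. So $\bar v$ is a finite product of factors $1-\bar B_wt_w$, and each $\bar B_w$ is nilpotent.

For each of these factors, the hypothesis gives a matrix $u_w$ over $\Lambda[t]$ with $u_w(0)=1$ and $\det_\chi u_w\equiv\det_\chi(1-B_wt)\pmod{p^b}$ for all $\chi$. The ring $(\OO/p^b)[t]$ is Euclidean modulo a nilpotent ideal, so its $SK_1$ vanishes. Thus $\bar u_w$ and $1-\bar B_wt$ are invertible and have the same class in $K_1(\bar{\mathscr M}[t])$. Put $u=\prod_wu_w(t_w)$. Then $\bar u$ and $\bar v$ have the same class in $K_1(\bar{\mathscr M}\langle t_1,\ldots,t_s\rangle)$, which means that $\bar u=\bar v\bar g$ with $\bar g$ a product of elementary matrices. Lift $\bar g$ to an invertible matrix $g$ over $\mathscr M\langle t_1,\ldots,t_s\rangle$. Since $\bar g(0)=1$, we may replace $g$ by $g\,g(0)^{-1}$ and assume $g(0)=1$. The matrix $vg$ is congruent to $u$, so its coefficients lie in $\Lambda$.

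We now remove the terms of degree at least two from $vg$, one at a time. Such a term is a product $aa'$ of a column and a row of smaller positive degrees, and
$$\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}z+aa'&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-a'&1\end{pmatrix}=\begin{pmatrix}z&a\\-a'&1\end{pmatrix}.$$
We arrive at $g'vg''=1-\sum_iY_it_i$, where the $Y_i$ are matrices over $\Lambda$, and $g'$, $g''$ are invertible polynomial matrices with constant term $1$.

Fix a word $w=i_1\cdots i_n$. Substitute for $t_i$ the matrix $t\sum_{j:\,i_j=i}E_{j,j+1}$, where the matrix units are indexed modulo $n$. In each factor $\chi$, the matrices $g'$ and $g''$ become invertible over $K[t]$, so they have determinant $1$. Hence $\sum_jY_{i_j}\otimes E_{j,j+1}$ and $\sum_jB_{i_j}\otimes E_{j,j+1}$ have the same non-zero eigenvalues, with multiplicities. The traces of their $n$-th powers are $n\tr_\chi Y_w$ and $n\tr_\chi B_w$.
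\end{proof}

\subsection{Some determinants in the symmetric group}
Write the unit of $\Z_pW$ as a sum of orthogonal primitive idempotents $e_i$. Let $e$ be the sum of those whose simple module has dimension greater than one. The simple modules of $\Z_pW/(e)$ are one-dimensional. So the alternating group maps into the pro-$p$ group $1+\mathrm{rad}$ of this ring, and as $N\geq5$ its image is trivial. Therefore
\begin{equation}
\gamma-1\in\Z_pW\,e\,\Z_pW\quad\text{for every even $\gamma\in W$.}
\label{eq:ideal}
\end{equation}
In particular, the constituents of the character $\rho$ of $e\Z_pW$ are exactly the non-linear $\chi\in\Irr(W)$. From now on $\Lambda=e\,\OO W e$, an order whose factors are indexed by these characters. For $d\mid r$, we set
$$f_{d,\chi}(t)=\exp\sum_{k\geq0}\bigl(\chi(\gamma_d^{p^k})-\chi(\gamma_{d'})\bigr)\frac{t^{p^k}}{p^k}.$$

\begin{lemma}
\label{le:dets}
The module $\mathscr D$ contains the following families:
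\begin{enumerate}
\item $(f^{\langle\pi,\chi\rangle})_\chi$, where $f\in1+pt\OO[t]$ and $\pi$ is a $p$-vanishing class function with multiplicities in $\Z_{(p)}$, orthogonal to both linear characters;
\item $(f_{d,\chi}(\omega t^n))_\chi$, where $d\mid r$, $\omega\in\OO$ and $n\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $\pi$ is a $\Z_{(p)}$-combination of the characters of the modules $e_i\Z_pW$, with $e_i$ a summand of $e$. For such a character, take $u=e+(f-1)e_i$.

(ii) Let $\gamma$ and $\gamma'$ be the $p$-part and the $p'$-part of $\gamma_d$, and let $\varepsilon$ be the $p$-part of $\delta$. Then $\varepsilon$ and $\varepsilon\gamma$ both have order $r_p^2$. Let $I$ be the augmentation ideal of $\Z_p\langle\varepsilon\rangle$; its powers tend to zero $p$-adically. The Artin-Hasse series $E(t)=\exp\sum_kt^{p^k}/p^k=1+t+\cdots$ has coefficients in $\Z_p$, so $C(t)=E(\varepsilon t)/E(t)$ lies in $1+tI[[t]]$. Removing the lowest term at each step, we write
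$$C(t)=\prod_{j\geq1}E(a_jt^j),\qquad a_j\in I.$$
We have $a_j=0$ unless $j$ is a power of $p$. Indeed for the least exception $j$, the coefficient of $t^j$ in $\log C$ would be $a_j$, whereas it is zero. Since $\gamma^{r_p}=1$, it follows that
$$D(t)=\frac{C(t)}{C(\gamma t)}=\frac{E(\varepsilon t)\,E(\gamma t)}{E(t)\,E(\varepsilon\gamma t)}$$
is the finite product of the $E(a_jt^j)/E(a_j\gamma^jt^j)$ with $j<r_p$. So the non-constant coefficients of $D$ lie in $I$ and tend to zero.

In the representation $\chi$, we have $\log\det E(gt)=\sum_k\chi(g^{p^k})t^{p^k}/p^k$ for $g\in W$. The elements $\varepsilon\gamma'$ and $\varepsilon\gamma\gamma'$ are conjugate in $W$, and each $\gamma'^{p^k}$ is conjugate to $\gamma_{d'}$. Thus $D(\gamma't)$ has determinant $f_{d,\chi}(t)$. The family in (ii) is therefore the uniform limit of the determinants of the truncations $1+\xi$ of $D(\gamma'\omega t^n)$.

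The coefficients of $\xi$ lie in $(\varepsilon-1)\OO\langle\delta\rangle$, so these determinants are $1$ modulo $p$. By \eqref{eq:ideal}, we can write $\xi=\sum_jb_je\,b'_j$ with $b_j\in\OO W$ and $b'_j\in t\,\OO W[t]$. The identity $\det(1+PQ)=\det(1+QP)$ shows that $1+\xi$ has the same determinants as the matrix $1+(e\,b'_ib_je)_{i,j}$ over $\Lambda[t]$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:model}}
The ring $\Z_p\otimes R$ is a product of local rings. Let $A$ be one of them. We take for $\OO$ the unramified subring of $A$ with the same residue field, and we embed $\OO$ in $\overline\Q_p$. Let $\CC_A$ be the set of classes whose evaluation factors through an $\OO$-algebra homomorphism $A\to\overline\Q_p$. These are the classes whose evaluation reduces to one given homomorphism $R\to\overline{\mathbb F}_p$. Two classes have the same reduction exactly when their $p'$-parts are conjugate \cite[\S11.4]{Se}. So $\CC_A$ contains a unique $p$-regular class $c_0$. The Galois group of $\overline\Q_p/K$ permutes $\CC_A$ and must fix $c_0$. Hence $A=\OO\oplus A^+$, where $A^+$ is the kernel of evaluation at $c_0$.

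\medskip\noindent\emph{Step 1: compatibility with Frobenius.}
For $\nu=\mu_n$ or $\nu_d$ and $x\in A$, put $\nu^A(x)=\sum_{c\in\CC_A}\nu(c)x(c)$. This is an $\OO$-linear form with values in $K$, and $\tr_{K/\Q_p}\nu^A(x)=\nu(x)\in\Z_p$. As $K$ is unramified, $\nu^A$ takes its values in $\OO$.

The ring endomorphism $\psi=\psi^p$ of $\Z_p\otimes R$ satisfies $\psi(x)\equiv x^p\pmod p$. So it preserves $A$ and induces $\sigma$ on $\OO$. Applying $\mu_n\circ\psi=\mu_{np}$ to $\omega x$ for all $\omega\in\OO$, we find
\begin{equation}
\mu_n^A(\psi x)=\sigma\bigl(\mu^A_{np}(x)\bigr).
\label{eq:frob}
\end{equation}
In the free $\OO$-module on the conjugacy classes $[\gamma_d]$, define
$$T(x)=\sum_{d\mid r}\nu^A_d(x)[\gamma_d],\qquad\Phi(\omega[\gamma_d])=\sigma(\omega)[\gamma_d^p].$$
The two sides of \eqref{eq:frob} are the sums of the coefficients of the classes of order dividing $n$ in $T(\psi x)$ and in $\Phi T(x)$. Hence $T\circ\psi=\Phi\circ T$.

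Let $\lambda_\chi$ be the linear form $[\gamma_d]\mapsto\chi(\gamma_d)-\chi(\gamma_{d'})$, so that
$$\lambda_\chi T(x)=\sum_{c\in\CC_A}\langle\alpha'_c,\chi\rangle\,x(c).$$
For large $k$, the form $\lambda_\chi$ kills $\Phi^kT(1_A)=T(1_A)$. Therefore
\begin{equation}
\sum_{c\in\CC_A}\alpha'_c=0.
\label{eq:zero}
\end{equation}

\medskip\noindent\emph{Step 2: a single element.}
Let $x\in A^+$. Put $z_n=(x^n-\psi(x^{n/p}))/n$, the second term being omitted when $p\nmid n$. The congruence $\psi(x)\equiv x^p$ implies $z_n\in A$. Some power of $x$ lies in $pA$, so $z_n\to0$. A telescoping sum in each degree gives
$$\sum_{n\geq1}x^n\frac{t^n}n=\sum_{n\geq1}\sum_{k\geq0}\psi^k(z_n)\frac{t^{np^k}}{p^k}.$$
Write $T(z_n)=\sum_{d,\omega}q_{n,d,\omega}\,\omega[\gamma_d]$, where $\omega$ runs over a $\Z_p$-basis of $\OO$ made of roots of unity of order prime to $p$. The numbers $q_{n,d,\omega}\in\Z_p$ tend to zero as $n\to\infty$. Applying $\lambda_\chi T$ and exponentiating, we obtain
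$$\prod_{c\in\CC_A}(1-x(c)t)^{-\langle\alpha'_c,\chi\rangle}=\prod_{n,d,\omega}f_{d,\chi}(\omega t^n)^{q_{n,d,\omega}}.$$
The product on the right converges in $\mathscr U$. By Lemma~\ref{le:dets}~(ii), this family belongs to $\mathscr D$.

Now put $\beta_c=\alpha_c-\mu_r(c)\,\reg_W+j\rho$, with $j$ a large integer. By Lemma~\ref{le:alpha}, each $\beta_c$ is a character without linear constituents, and $\pi=\beta_c-\alpha'_c$ satisfies the conditions of Lemma~\ref{le:dets}~(i). The product of the $1-x(c)t$ over a Galois orbit in $\CC_A$ lies in $1+pt\OO[t]$. It follows that
\begin{equation}
\Bigl(\prod_{c\in\CC_A}(1-x(c)t)^{\langle\beta_c,\chi\rangle}\Bigr)_\chi\in\mathscr D.
\label{eq:inD}
\end{equation}

\medskip\noindent\emph{Step 3: the model.}
The algebra $\Q_p\otimes A$ is a product of fields, indexed by the Galois orbits in $\CC_A$. Let $L_\chi$ be the direct sum of their rings of integers, with multiplicities $\langle\beta_c,\chi\rangle$. By \eqref{eq:inD}, Lemma~\ref{le:patch} applies. The resulting matrices $Y_i$ are endomorphisms of the projective module $X^A=(e\,\OO W)^k$. If $\zeta\in\Irr(G)$ has image $a_0+\sum a_ix_i$ in $A$, we let the corresponding generator of $F$ act by $a_0+\sum a_iY_i$.

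In characteristic zero, traces determine composition factors. So over $\overline\Q_p$, the $Y_i$ acting on the multiplicity space of $\chi$ have the same composition factors as the $x_i$ acting on $L_\chi$, except possibly for the multiplicity of the factor on which they all vanish. That factor corresponds to $c_0$. Thus $X^A$ is a model, and $X^A_c=\beta_c$ for $c\in\CC_A\setminus\{c_0\}$. For these classes, $X^A_c-\alpha_c$ is $p$-vanishing. The same holds for $c_0$, because by \eqref{eq:zero}
$$\sum_{c\in\CC_A}(X^A_c-\alpha_c)=k\rho-\sum_{c\in\CC_A}\alpha''_c.$$
The other classes whose evaluation factors through $A$ correspond to the other embeddings of $\OO$, and are handled by Galois conjugation. The direct sum $X$ of the $X^A$ is the required model; it has no trivial constituent since $\rho$ has none.\qed

\section{Existence of Solomon duals}
\label{se:global}
The $\alpha_c$ are only virtual characters, and the models may be much larger than the regular representation. In this section we correct both defects by enlarging the group, and then pass from the rings $\Z_p$ to $\Z$.

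\subsection{Positivity after induction}
\begin{lemma}
\label{le:pos}
Let $\mathscr B$ be a finite set of virtual characters $\beta$ of a finite group $H$, all satisfying $\beta(1)>0$ and $\langle\beta,1\rangle\geq0$. Then $H$ embeds in a symmetric group $\Gamma$ such that, for each $\beta\in\mathscr B$:
\begin{enumerate}
\item $\Ind_H^\Gamma\beta$ is a character, which contains every irreducible character if $\langle\beta,1\rangle>0$;
\item for every prime $p$ such that $\beta$ is $p$-vanishing, $\Ind_H^\Gamma\beta$ is the character of a projective $\Z_p\Gamma$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Using even permutation matrices, embed $H$ in $\SL_{n-1}(\mathbb F_q)\subseteq\SL_n(\mathbb F_q)$, where $n\geq3$ is fixed and $q$ is a large prime. Let $M$ be a non-trivial simple $\SL_n(\mathbb F_q)$-module over an algebraically closed field of characteristic other than $q$. Let $m$ be its dimension and $\phi$ its ordinary or Brauer character. We claim that
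\begin{equation}
|\phi(g)|\leq(n^2+1)\,m/q
\label{eq:ratio}
\end{equation}
for each $g\neq1$ in $H$ at which $\phi$ is defined.

Let $U_{ij}$ be the root subgroups, and let $U\cong\mathbb F_q^{n-1}$ be the product of those in one row or in one column. The normalizer of $U$ is transitive on the non-trivial characters of $U$, so they all have the same multiplicity in $M$. A proportion at most $1/q$ of them is trivial on a given $U_{ij}\subseteq U$. Hence $M^U$ has codimension at most $m/q$ in $M^{U_{ij}}$. Starting from any root subgroup, we can list them all so that each later one shares a row or a column with an earlier one. Intersecting their fixed spaces in this order, we lose at most $m/q$ dimensions at each step, and we end with $0$. So $\dim M^U\leq\dim M^{U_{ij}}\leq n^2m/q$.

Now take for $U$ the last row. The element $g$ permutes the weight spaces of $U$ and fixes a proportion at most $1/q$ of the non-trivial weights. The weight spaces that it moves contribute nothing to $\phi(g)$. This proves \eqref{eq:ratio}.

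Choose $q$ so large that $\beta(1)>\frac{n^2+1}q\sum_{g\neq1}|\beta(g)|$ for all $\beta\in\mathscr B$. By Frobenius reciprocity and \eqref{eq:ratio}, the induced character then has positive inner product with each non-trivial ordinary $\phi$. If $\beta$ is $p$-vanishing and $p\neq q$, the same holds for Brauer characters modulo $p$. So (i), and (ii) for $p\neq q$, hold in $\SL_n(\mathbb F_q)$, over large enough coefficient rings. These properties persist under further induction. To treat $p=q$, repeat the construction with $\SL_n(\mathbb F_q)$ in place of $H$ and with a different prime. Finally, embed the resulting group in a symmetric group.
\end{proof}

\subsection{The existence theorem}
\begin{theorem}
\label{th:exist}
For every finite group $G$, the group $\SG_m$ is a Solomon dual of $G$ for all large enough $m$. Consequently all the conclusions of Theorem~\ref{th:wreath} hold for every finite group $G$, with $\Gamma=\SG_m$.
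\end{theorem}
\begin{proof}
The trivial group presents no difficulty, so we keep the previous notation. Inclusions of groups preserve $\tau$, so one value of $m$ is enough.

\medskip\noindent\emph{Step 1: making the models small.}
For each $p\mid r$, take the model $X^{(p)}$ of Proposition~\ref{pr:model}. Put $\kappa=\reg_W-1$. Choose $h$ such that $J^hX^{(p)}=0$ and $X^{(p)}_c$ is contained in $h\kappa$, for all $p\mid r$ and all $c$.

Let $\ell\nmid r$ be a large prime, $V=(\Z/\ell\Z)^N$ and $H=V\rtimes W$. The characters of $V$ with two equal coordinates form a proportion at most $N^2/\ell$ of all characters. The sum $f$ of their idempotents lies in $\Z[1/\ell]V$ and is central in $\Q H$. For a character $\beta$ of $W$, let $\tilde\beta=\Ind_W^H\beta$, and let $\beta^\flat$ be the part of $\tilde\beta$ cut out by $f$. The restriction of $\tilde\beta$ to $V$ is a multiple of the regular character, so $\beta^\flat(1)\leq\tilde\beta(1)N^2/\ell$. The group $W$ permutes the remaining characters of $V$ freely. So $\tilde\beta-\beta^\flat$ is zero outside $V$, and is $p$-vanishing for each $p\mid r$.

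For large $\ell$, the virtual characters
\begin{equation}
\tilde\alpha_c,\qquad\tilde\alpha_c-(X^{(p)}_c)^\flat\quad(p\mid r),\qquad\tilde\alpha_c-h^2\kappa^\flat
\label{eq:list}
\end{equation}
have positive degree. They contain the trivial character $\mu_r(c)$ times. The first is $p$-vanishing for all $p\nmid r$, and the second is $p$-vanishing for its own prime $p$. We apply Lemma~\ref{le:pos} to this set and obtain a symmetric group $\Gamma\supseteq H$. Below, $\Ind$ means $\Ind_H^\Gamma$.

\medskip\noindent\emph{Step 2: a rational triangular structure.}
The algebra $\Q\otimes R$ is a product of number fields, one for each Galois orbit in $\CC$. Tensor each field with the $\Q\Gamma$-module of character $\Ind\tilde\alpha_c$, for $c$ in the orbit, and take the sum. This gives an $R\otimes\Q\Gamma$-module $M$ with $M_c=\Ind\tilde\alpha_c$. By Lemma~\ref{le:alpha}, we may identify $M$ with $\Q\Gamma$ as a $\Gamma$-module. Then $R$ becomes a subring of $\End_\Gamma(M)=\Q\Gamma$, and for $x\in R$,
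\begin{equation}
\tau(x)=\frac1{|\Gamma|}\sum_cM_c(1)\,x(c)=\sum_c\frac{|c|}r\,x(c)=\varphi(x).
\label{eq:trace}
\end{equation}
The third family in \eqref{eq:list} shows that the semisimple module $M$ decomposes as $M^0\oplus\cdots\oplus M^h$, with $M^i_c=h\Ind\kappa^\flat$ for all $c$ and all $i<h$. Let $\mathscr N\subseteq\Q\Gamma$ consist of the endomorphisms that map each $M^i$ into $\bigoplus_{j>i}M^j$. Then $R\oplus\mathscr N$ is a ring in which $\mathscr N$ is a nilpotent ideal.

\medskip\noindent\emph{Step 3: local lattices.}
We claim that for every prime $p$, the space $\Q_p\otimes M$ contains a lattice $L_p$, free of rank one over $\Z_p\Gamma$, such that
\begin{equation}
R\subseteq\End_\Gamma(L_p)+\Q_p\otimes\mathscr N.
\label{eq:loc}
\end{equation}
It is enough that $L_p$ be projective, since its character is the regular one.

We first observe that an $R\otimes\Q_p\Gamma$-module $P$ contains an $R$-stable projective $\Z_p\Gamma$-lattice whenever each $P_c$ is the character of a projective module. Indeed $P$ is then a sum of tensor products of a field factor of $\Q_p\otimes R$ with a projective module, and we replace each field by its ring of integers. For $p\nmid r$, this applies to $\Q_p\otimes M$ and proves the claim.

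Let $p\mid r$. The module $Y=\Ind\bigl((\Ind_W^HX^{(p)})f\bigr)$ is a model over $\Z_p\Gamma$ killed by $J^h$, and $Y_c=\Ind(X^{(p)}_c)^\flat$ is contained in $h\Ind\kappa^\flat$. So for each $i<h$, we can embed $\Q_p\otimes(J^iY/J^{i+1}Y)$ in $\Q_p\otimes M^i$ as an $R\otimes\Q_p\Gamma$-module. Let $P$ be the sum of $\Q_p\otimes M^h$ and of a complement to the image in each $\Q_p\otimes M^i$. A $\Gamma$-equivariant splitting of the $J$-adic filtration gives an identification
$$\Q_p\otimes M=(\Q_p\otimes Y)\oplus P.$$
The characters $P_c$ are induced from the second family in \eqref{eq:list}. Hence $P$ contains an $R$-stable projective lattice $P'$. Set $L_p=Y\oplus P'$. Given $x\in R$, choose a preimage in $F$. Its action on $L_p$ agrees with $x$ on $P'$, and differs from $x$ on $Y$ by a map that raises the index $i$. As $P$ is graded, the difference lies in $\Q_p\otimes\mathscr N$. This proves \eqref{eq:loc}.

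\medskip\noindent\emph{Step 4: gluing.}
Write $L_p=g_p\Z_p\Gamma$, with $g_p$ a unit of $\Q_p\Gamma=\prod_\chi\Mat_{\chi(1)}(\Q_p)$. For almost all $p$ we have $R\subseteq\Z_p\Gamma$, and for those we may take $g_p=1$.

For the class $c=1$, the character $M_c$ contains every $\chi\in\Irr(\Gamma)$, by Lemma~\ref{le:pos}. So for each $\chi$, some $M^i$ has an $R\otimes\Q\Gamma$-summand that is irreducible of character $\chi$ as a $\Gamma$-module. Scaling this summand by an element of $\Q_p^\times$ commutes with $R$ and normalizes $\Q_p\otimes\mathscr N$, so it preserves \eqref{eq:loc}. We may thus assume that each $g_p$ has determinant $1$ in every factor.

By strong approximation, $\SL_d(\Q)$ is dense in $\SL_d$ of the finite adeles. Hence there is a unit $g\in\Q\Gamma$ with $g^{-1}g_p\in(\Z_p\Gamma)^\times$ for all $p$. The order $\Omega=g\,\Z\Gamma\,g^{-1}$ has completions $\End_\Gamma(L_p)$. Membership in its image in $\Q\Gamma/\mathscr N$ can be tested one prime at a time, so \eqref{eq:loc} gives $R\subseteq\Omega+\mathscr N$. In other words, the projection
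$$\vartheta:\Omega\cap(R\oplus\mathscr N)\longrightarrow R$$
is a surjective ring homomorphism. Since $\tau$ vanishes on nilpotent elements, \eqref{eq:trace} gives $\tau=\varphi\circ\vartheta$. Conjugation by $g$ preserves $\tau$ and identifies $\Omega$ with $\Z\Gamma$, which completes the proof.
\end{proof}

\section{The case $\Gamma=G$}
\label{se:self}
We call a finite group \emph{self-dual} if it is a Solomon dual of itself. For such a group $G$, Theorem~\ref{th:wreath} takes place inside the group rings of the groups $G\wr\SG_n$ themselves.

\begin{corollary}
All the groups $G\wr\SG_n$ are self-dual if and only if $G$ is. Every group built from finite abelian groups by direct products and by the operations $G\mapsto G\wr\SG_n$ is self-dual.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{th:wreath}. Abelian groups are isomorphic to their dual groups. For a direct product, take the tensor product of the maps $\vartheta$.
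\end{proof}

This covers the groups $\SG_m\wr\SG_n$, the Sylow $2$-subgroups of the symmetric groups and, by Jordan's description, the automorphism groups of finite trees. The next result shows that the auxiliary group in Theorem~\ref{th:exist} cannot be dispensed with.

\begin{proposition}
If $H$ is self-dual, then $|Z(H)|\leq|H/[H,H]|$. In particular, if $|Z(G)|>2\,|G/[G,G]|$, then $G\wr\SG_n$ is self-dual for no $n\geq1$.
\end{proposition}
\begin{proof}
In the decomposition \eqref{eq:dec} of $\mathbb CH$, each central element gives a summand of dimension one. Each linear character occurs only once in the regular representation, whence the inequality. The centre of $G\wr\SG_n$ contains a copy of $Z(G)$, and its abelianization has order at most $2\,|G/[G,G]|$.
\end{proof}

The second assertion applies to $\SL_3(\mathbb F_4)$, which is perfect with centre of order $3$. The first shows that $\SL_2(\mathbb F_5)$ and the complex reflection group $G(3,3,3)$ are not self-dual.

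\begin{remark}
The conditions on the trace and on the radical carry the substance of Theorem~\ref{th:exist}. Indeed, let $v_1,\ldots,v_4$ be the standard basis of $\Z^4$. The image of $\Z\SG_4$ in $\Mat_4(\Z)$ contains the matrix units $(v_i-v_3)(v_j-v_4)^T$, for $i,j\in\{1,2\}$. Taking tensor powers, we see that $\Mat_{2^k}(\Z)$ is a quotient of a subring of $\Z\SG_{4k}$, and hence so is any ring that is free of rank at most $2^k$ over $\Z$. The rank of $R(G\wr\SG_n)$ is $\exp O(\sqrt n)$. So, with no condition on the trace or on the kernel, $R(G\wr\SG_n)$ is a quotient of a subring of $\Z[G\wr\SG_n]$ for every $G$ and all large $n$, merely for reasons of size.
\end{remark}

\end{document}
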